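\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[Cremona special sets of level three]{Cremona special sets of level three and triangles on plane quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rk}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sE}{\mathsf{E}}
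\newcommand{\kt}{\mathfrak{t}}

\begin{document}

\begin{abstract}
Every general set of seven points of the complex plane is the projection of a set of seven points of $\IP^2\times\IP^2$ with finite orbit under the Cremona action of the Weyl group. The orbit is a principal homogeneous space under the simple group $\Omega_7(3)$, and the stabilizer is a congruence subgroup of level three. Under an explicit open condition, we also classify the point sets fixed by this subgroup: they come from triangles both inscribed in and circumscribed about a plane quartic.
\end{abstract}

\maketitle

\section*{Introduction}

Standard Cremona transformations and permutations generate a birational action of a Coxeter group on the space of ordered point sets in a projective space. This action was introduced by Coble~\cite{CobleBook}. Mukai~\cite{Mukai} extended it to products of projective spaces, and so obtained the Weyl groups of all the diagrams $T_{a,b,c}$. When the Weyl group is infinite, a point set with finite orbit is called \emph{Cremona special}. The blow-up of such a set has a pseudo-automorphism group which realizes a subgroup of finite index in the Weyl group.

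For the affine diagrams, special sets are produced by torsion conditions on an elliptic curve, as for the base points of a Halphen pencil, and torsion of any order occurs. For the indefinite diagrams they are rare. The classical examples, due to Coble~\cite{CobleNodes}, are the ten nodes of a rational plane sextic, the ten nodes of a quartic symmetroid, and the sets derived from these. All are governed by congruences modulo~$2$. Cantat--Dolgachev~\cite{CD} classified the special sets of the plane and found, in characteristic zero, only those of Halphen and Coble. They point out that their methods do not extend to higher dimension \cite[Remark~1.1]{CD}. Dolgachev~\cite{DolSpecial} surveyed the higher-dimensional examples, noted that no classification is known, and began the search for new ones in products of projective spaces. One motivation is that several finite simple groups, and in particular those of the $Y$-presentations of Conway--Norton--Soicher~\cite{CNS}, are quotients of these Weyl groups, and one would like to see them act on finite orbits (see~\cite{DolRefl}).

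We consider the indefinite diagram of smallest rank, $T_{3,3,4}$, which corresponds to seven points in $\IP^2\times\IP^2$. Its Weyl group $W$ has a normal subgroup $\Gamma$, defined by a congruence modulo~$3$, with quotient $\Omega_7(3)$. Our first result (Theorem~\ref{th:class}) classifies the sets fixed by $\Gamma$, among those which satisfy an explicit open condition. Such a set is fixed by $\Gamma$ as soon as it is fixed by two Geiser involutions, and this happens exactly when it comes from three points of a plane quartic, each lying on the tangent line at the preceding one.

Our second result (Theorem~\ref{th:exist}) is that these sets exist. They form a family of dimension six with simple equations, and the stabilizer of the general member is exactly $\Gamma$. So Cremona special sets of indefinite type need not be of level two. To our knowledge, these are the first complex examples of this kind. We do not obtain a classification of all Cremona special sets, even for $T_{3,3,4}$; Proposition~\ref{prop:anti} only shows that anti-pluricanonical curves lead to no third construction for this diagram.

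The proofs use a triple cover which is one of the K3 surfaces classified by Artebani--Sarti~\cite{AS} and Taki~\cite{Taki}. We realize isometries by the Torelli theorem and descend them to the quotient, as Barth--Peters~\cite{BP} did for Enriques surfaces. Totaro~\cite{Totaro} obtained general results on the automorphism groups of such quotients. We work over $\IC$.

\section{Basic facts on the Cremona action}
\label{s:basic}

Let $\Lambda$ be the lattice with basis $H_1,H_2,E_1,\ldots,E_7$, where $H_1^2=H_2^2=1$, $H_1\cdot H_2=2$, $E_j^2=-1$, and all other products are zero. Put $H:=H_1+H_2$ and $\kappa:=E_1+\cdots+E_7-H$. Then $\kappa^2=-1$, so $\Lambda=\IZ\kappa\oplus L$, where $L:=\kappa^\perp$ has discriminant group $L^*/L\cong\IZ/3$. The roots
$$
\alpha_*:=H_2-H_1,\qquad \alpha_0:=H_1-E_1-E_2-E_3,\qquad \alpha_j:=E_j-E_{j+1}\quad(1\leq j\leq 6)
$$
lie in $L$ and form the diagram $T_{3,3,4}$. The corresponding reflections $s_*,s_0,\ldots,s_6$ generate the \emph{Weyl group} $W$.

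The vectors $f:=E_7-\kappa$ and $f':=E_6-\kappa$ span a hyperbolic plane $U$, and they are exchanged by $s_6$. We have $L=U\oplus\sE_6$, where the negative definite root lattice $\sE_6$ is spanned by $\alpha_*,\alpha_0,\ldots,\alpha_4$. The affine Weyl group generated by $s_*,s_0,\ldots,s_5$ contains the translations
$$
t_\beta(x):=x+(x\cdot f)\beta-\left(x\cdot\beta+\tfrac12\beta^2(x\cdot f)\right)f,\qquad\beta\in\sE_6.
$$
The roots $\alpha_0,\ldots,\alpha_6$ span a lattice $\sE_7$. Let $\gamma_1$ be the longest element of its Weyl group, which acts on $\sE_7$ by $-1$, and put $\gamma_2:=s_*\gamma_1s_*$. We call $\gamma_1$ and $\gamma_2$ the \emph{Geiser involutions}.

The quotient $V:=L/3L^*$ is a non-degenerate quadratic space of dimension~$7$ over~$\IF_3$. We define:
$$
\Gamma:=\{w\in W\mid w\text{ acts on }V\text{ by }\pm\id\}.
$$
The commutator subgroup $\Omega_7(3)$ of $\Orth(V)$ is simple of order $4\,585\,351\,680$, and is generated by the Siegel transformations \cite[Chapter~11]{Taylor}.

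\begin{lemma}\label{lem:group}
The Geiser involutions belong to $\Gamma$, and $W/\Gamma\cong\Omega_7(3)$.
\end{lemma}

\begin{proof}
The discriminant of $\sE_7$ is prime to $3$, so $\sE_7$ maps onto $V$. Hence $\gamma_1$ and $\gamma_2$ act on $V$ by $-1$.

Let $G\subset\Orth(V)$ be the image of $W$. The $t_\beta$ induce all the Siegel transformations attached to $f$, and these act transitively on the isotropic lines not orthogonal to $f$. The same holds for $f'$. An isotropic line orthogonal to both $f$ and $f'$ is sent by a suitable $t_\beta$ to a line not orthogonal to $f'$. So $G$ is transitive on the isotropic lines, and contains $\Omega_7(3)$. The simple reflections are conjugate in $W$, so the abelian group $G/\Omega_7(3)$ has order at most two. Since $-1\in G$ has determinant $-1$, we get $G=\{\pm1\}\times\Omega_7(3)$.
\end{proof}

A \emph{point set} will be an ordered $7$-tuple $p=(p_1,\ldots,p_7)$ in $\IP^2\times\IP^2$, taken up to the action of $\PGL_3\times\PGL_3$. Let $\cP$ be the variety of those point sets for which, in each factor, no three of the seven projections lie on a line. It has dimension~$12$. By Mukai~\cite{Mukai} (see also~\cite{DolSpecial}), $W$ acts birationally on $\cP$ as follows:
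\begin{itemize}
\item for $j\geq1$, $s_j$ exchanges $p_j$ and $p_{j+1}$;
\item $s_*$ exchanges the two factors;
\item in coordinates $(\xi,\eta)$ for which $p_1,p_2,p_3$ are the coordinate points of both factors, $s_0$ keeps these three points and applies to the other four the map
$$
(\xi,\eta)\longmapsto\bigl((1/\xi_1:1/\xi_2:1/\xi_3),(\eta_1/\xi_1:\eta_2/\xi_2:\eta_3/\xi_3)\bigr).
$$
\end{itemize}
We say that $p\in\cP$ is \emph{unnodal} if it stays in $\cP$ under every sequence of these operations. The group $W$ acts on the set of unnodal point sets. An unnodal set is \emph{Cremona special} if its orbit is finite.

We now read this action on a surface. Indices $i$ are always taken modulo~$3$. A \emph{marking} of a surface $S$ is a presentation of $S$ as the blow-up of $\IP^2$ at ten distinct points $o_0,o_1,o_2,q_1,\ldots,q_7$, with $o_0,o_1,o_2$ not collinear. Let $h$ be the class of a line, and $e_i$, $E_j$ the exceptional curves over $o_i$, $q_j$. We denote the marking by the isometric embedding which it defines:
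$$
\varphi\colon\Lambda\longrightarrow\Pic(S),\qquad H_1\mapsto h,\quad H_2\mapsto 2h-e_0-e_1-e_2,\quad E_j\mapsto E_j.
$$
We have $\varphi(\kappa)=K_S$. The image of $\varphi$ is the orthogonal complement of the lattice $R$ of type $A_2$ spanned by the roots $r_i:=e_{i+2}-e_i$.

Take the $o_i$ as coordinate points. The nets $|\varphi(H_1)|$ and $|\varphi(H_2)|$ map $S$ onto the sextic del Pezzo surface
$$
\Sigma:=\{x_0y_0=x_1y_1=x_2y_2\}\subset\IP^2\times\IP^2,
$$
and $S\to\Sigma$ is the blow-up of seven distinct points. We denote this point set by $p(\varphi)$. When $q_j$ lies in the torus $\IT:=\{x_0x_1x_2\neq0\}$, we have $p_j=(q_j,q_j^{-1})$.

\begin{lemma}\label{lem:equiv}
Let $\varphi$ be a marking of $S$ and $s$ a simple reflection. If $s=s_*$, assume that all the $q_j$ lie in $\IT$. If $s=s_0$, assume that $p(\varphi)\in\cP$ and that no $o_i$ lies on a side of the triangle $q_1q_2q_3$. Then $\varphi s$ is a marking of $S$ with the same classes $r_i$, and $p(\varphi s)=s\cdot p(\varphi)$.
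\end{lemma}

\begin{proof}
This is clear for $s_1,\ldots,s_6$. For $s_*$, apply the quadratic transformation based at the $o_i$.

For $s_0$, apply the quadratic transformation based at $q_1,q_2,q_3$. It presents $S$ as a blow-up at ten distinct points, with the same curves $e_i$. No conic passes through $o_0,o_1,o_2,q_1,q_2,q_3$, because the second projections of $p_1,p_2,p_3$ are not collinear. So the new points $o_i$ are not collinear, and we obtain a marking, which is $\varphi s_0$.

Choose $(\xi,\eta)$ as in the definition of $s_0$. The products $\xi_2\xi_3$, $\xi_1\xi_3$, $\xi_1\xi_2$ form a basis of the sections of $\varphi(s_0H_1)$. The products $\eta_1\xi_2\xi_3$, $\xi_1\eta_2\xi_3$, $\xi_1\xi_2\eta_3$ are sections of
$$
\varphi(s_0H_2)=\varphi(2H_1+H_2-2E_1-2E_2-2E_3).
$$
The conic $\{\eta_1=0\}$ does not contain the line $\{\xi_1=0\}$, for the residual line would contain the three $o_i$. So, in each of these two triples, the first section is the only one which does not vanish identically on this line. The same holds for the other two lines. Hence the second triple is a basis too, and the three lines are contracted to the coordinate points of both factors. This gives $p(\varphi s_0)=s_0\cdot p(\varphi)$.
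\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\varphi,\varphi'$ be two markings of $S$, and assume that $|-K_S|=\emptyset$. Then $p(\varphi)=p(\varphi')$ if and only if $\varphi'=g^*\varphi$ for some $g\in\Aut(S)$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, a form of bidegree $(1,1)$ which vanishes at the seven points gives a section of $-K_S$, so it vanishes on $\Sigma$. Thus $\Sigma$ is the common zero locus of these forms. If $p(\varphi)=p(\varphi')$, the two morphisms $S\to\IP^2\times\IP^2$ are therefore, after a change of coordinates, blow-ups of the same surface at the same ordered points. So they differ by an automorphism of $S$.
\end{proof}

\section{Triangular markings and their K3 surfaces}
\label{s:k3}

We call a marking \emph{triangular} if there are three irreducible cubics $F_0,F_1,F_2$ through $q_1,\ldots,q_7$ such that $F_i$ is singular at $o_i$ and passes through $o_{i+1}$. Let $C_i\subset S$ be the strict transform of $F_i$, and put $C:=C_0+C_1+C_2$.

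\begin{lemma}\label{lem:tri}
Let $\varphi$ be a triangular marking of $S$.
\begin{enumerate}
\item The $C_i$ are disjoint smooth rational curves, of class $-K_S+r_i$ and square $-3$. We have $|-3K_S|=\{C\}$ and $|-K_S|=\emptyset$.
\item A line through one of the $o_i$ contains at most two of the ten points.
\item $\varphi s_*$ is a triangular marking. If $p(\varphi)\in\cP$, then for every simple reflection $s$, $\varphi s$ is a triangular marking and $p(\varphi s)=s\cdot p(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. An irreducible cubic has at most one singular point, so $F_i\neq F_{i+1}$. These two cubics meet at the seven $q_j$, and at least twice at $o_{i+1}$. By B\'ezout's theorem $o_{i+2}\notin F_i$. This gives the class of $C_i$, and then $C_i^2=-3$ and $C_i\cdot C_{i+1}=0$. Since $K_S\cdot C_i=1$, any member of $|-K_S|$ or $|-3K_S|$ contains $C$. As $C\sim-3K_S$ and $2K_S$ is not effective, the assertions follow.

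2. A line through $o_i$ meets $F_i$ in at most one other point, so it contains at most one of $o_{i+1},q_1,\ldots,q_7$. Apply this for the three values of $i$.

3. By the second assertion, Lemma~\ref{lem:equiv} applies. The classes $r_i$ do not change, so the images of the $C_i$ in the new plane are irreducible cubics with the required multiplicities.
\end{proof}

Let $\pi\colon\widetilde X\to S$ be the cyclic triple cover branched along $C\sim-3K_S$. We have $\pi^*C_i=3\widetilde C_i$, where $\widetilde C_i$ is a $(-1)$-curve, and $K_{\widetilde X}=\pi^*(-K_S)=\widetilde C_0+\widetilde C_1+\widetilde C_2$. Let $\varepsilon\colon\widetilde X\to X$ be the contraction of these three curves. The canonical class of $X$ is trivial and its Euler number is $3\cdot13-2\cdot6-3=24$, so $X$ is a K3 surface. It depends only on $S$.

The covering automorphism induces a non-symplectic automorphism $\sigma$ of $X$, of order three, with exactly three fixed points. By \cite{AS,Taki}, the invariant lattice $N\subset H^2(X,\IZ)$ of such an automorphism is isometric to $U(3)\oplus\sE_6^*(3)$. In particular it has rank $8$ and its discriminant group has order $3^7$. Put:
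$$
\iota:=\varepsilon_*\pi^*\colon\Pic(S)\longrightarrow N.
$$

\begin{lemma}\label{lem:k3}
Let $\varphi$ be a triangular marking of $S$.
\begin{enumerate}
\item $\iota\varphi$ extends to an isometry $L^*(3)\cong N$. Under it, the action of $W$ on $N^*/N$ is its action on $V$.
\item The class $\iota\varphi(H)$ is ample.
\item If $\Pic(X)=N$, then $p(\varphi)$ is unnodal.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The lattice $\varphi(L)$ is the orthogonal complement of the three $C_i$. The map $\iota$ kills the $C_i$ and multiplies the form of $\varphi(L)$ by $3$. Since $\Pic(S)$ is unimodular, its orthogonal projection to $\varphi(L)\otimes\IQ$ is $\varphi(L^*)$. We obtain an embedding $L^*(3)\subset N$ of lattices with the same rank and the same discriminant, hence an equality. Finally $N^*/N\cong\frac13L/L^*\cong V$.

2. The class $D:=\pi^*\varphi(H)$ is nef and big, and $D\cdot\widetilde C_i=6$. So $(\varepsilon_*D)^2>0$. For an irreducible curve $B\subset X$ we have $\varepsilon_*D\cdot B=D\cdot\varepsilon^*B\geq0$. Equality would mean that $B$ avoids the fixed points of $\sigma$ and lies over some $E_j$. This is impossible, because $E_j$ meets $C$. We conclude by Nakai's criterion.

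3. The square of a vector of $U(3)\oplus\sE_6^*(3)$ is congruent to $0$ or $-4$ modulo $6$. So $X$ contains no smooth rational curve. Suppose that three of the $q_j$ lie on a line. This line contains no $o_i$ by Lemma~\ref{lem:tri}, and no fourth $q_j$ since $F_0$ is irreducible. Its strict transform is then a smooth rational curve disjoint from $C$, and it lifts to $X$, a contradiction. The same argument applies to $\varphi s_*$, so $p(\varphi)\in\cP$. This holds for every triangular marking of $S$, so Lemma~\ref{lem:tri}(3) can be applied indefinitely.
\end{proof}

\section{Classification of the sets of level three}
\label{s:class}

Given a marking of $S$, let $Y$ be the blow-up of the plane at $q_1,\ldots,q_7$ only. We call a point set \emph{ordinary} if it is equal to $p(\varphi)$ for a marking $\varphi$ such that:
\begin{itemize}
\item all the $q_j$ lie in $\IT$, and $|-K_S|=\emptyset$;
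\item for both $\varphi$ and $\varphi s_*$, the surface $Y$ is a del Pezzo surface and no $o_i$ lies on a $(-1)$-curve of $Y$.
\end{itemize}
These are non-empty open conditions on the ten points. The ten points have twelve moduli, and by the proof of Lemma~\ref{lem:rigid} they are determined by $p(\varphi)$ up to the order of the $o_i$. So the ordinary sets contain a dense open subset of $\cP$.

Recall that on a del Pezzo surface $Y$ of degree two, $|-K_Y|$ defines a double cover of the plane branched along a smooth quartic. The covering involution acts by $-1$ on $K_Y^\perp$, the group $\Aut(Y)$ acts faithfully on $\Pic(Y)$, and a member of $|-K_Y|$ which is not integral is a sum of two $(-1)$-curves \cite[Chapter~8]{DolCAG}.

\begin{theorem}\label{th:class}
For an unnodal set $p$ of seven points in $\IP^2\times\IP^2$, the following are equivalent:
\begin{enumerate}
\item $p$ is ordinary and fixed by $\Gamma$;
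\item $p$ is ordinary and fixed by the two Geiser involutions;
\item $p=p(\varphi)$ for a triangular marking $\varphi$.
\end{enumerate}
When they hold, $p$ is Cremona special.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:group}, (1) implies (2) and the last assertion.

Assume (2), and write $p=p(\varphi)$ as in the definition of an ordinary set. Write $\gamma_1$ as a word in $s_0,\ldots,s_6$ and apply Lemma~\ref{lem:equiv} letter by letter. This is allowed: $p$ is unnodal, and at each step the sides of the triangle $q_1q_2q_3$ are $(-1)$-curves of the same surface $Y$. So $\varphi\gamma_1$ is a marking and $p(\varphi\gamma_1)=p$. By Lemma~\ref{lem:rigid} there is $g\in\Aut(S)$ with $g^*\varphi=\varphi\gamma_1$.

The vector $2H_1-H_2$ is orthogonal to $\sE_7$ and is sent by $\varphi$ to $e_0+e_1+e_2$. So $g$ permutes the curves $e_i$ and descends to $Y$. It acts by $-1$ on $K_Y^\perp$, so it is the covering involution. If it exchanged two of the $o_i$, the three $o_i$ would have only two images under the anticanonical map, and the line joining these would give a member of $|-K_S|$. Hence each $o_i$ lies on the ramification curve. The tangent line to the quartic at the image of $o_i$ pulls back to a member of $|-K_Y|$ which is singular at $o_i$. It is integral, since $o_i$ lies on no $(-1)$-curve. We have found an irreducible cubic $F_i$ through the $q_j$, singular at $o_i$.

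The same argument applies to $\varphi s_*$, because $\gamma_1$ fixes $s_*\cdot p$. It shows that the class
$$
3(2h-e_0-e_1-e_2)-2(h-e_{i+1}-e_{i+2})-\sum_jE_j=4h-3e_i-e_{i+1}-e_{i+2}-\sum_jE_j
$$
is effective. So there is a plane quartic through the ten points, with multiplicity at least three at $o_i$. Since $2\cdot3+7>12$, it is the union of $F_i$ and a line through $o_i$. This line misses one of $o_{i+1},o_{i+2}$, so $F_i$ passes through a point $o_{\tau(i)}$ with $\tau(i)\neq i$. If $\tau(\tau(i))=i$, the cubics $F_i$ and $F_{\tau(i)}$ would have intersection number at least $2+2+7$. So $\tau$ is a $3$-cycle. After renumbering the $o_i$, the marking is triangular. This proves (3).

Now assume (3). By Lemma~\ref{lem:tri}(3) and induction, for each $w\in W$, $\varphi w$ is a triangular marking of $S$ and $p(\varphi w)=w^{-1}\cdot p$.

We first check that $p$ is ordinary. The first condition holds by Lemma~\ref{lem:tri}. No three of the $q_j$ are collinear. No six lie on a conic, since a quadratic transformation based at three of them would make the other three collinear. So $Y$ is a del Pezzo surface. A $(-1)$-curve of $Y$ has intersection number one with the irreducible anticanonical curve defined by $F_i$, so it does not pass through $o_i$. The same holds for $\varphi s_*$.

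Let $w\in\Gamma$, acting on $V$ by $\epsilon\in\{\pm1\}$. By Lemma~\ref{lem:k3}(1), $w$ is an isometry of $N$ which acts on $N^*/N$ by $\epsilon$. So the isometry $(w,\epsilon\id)$ of $N\oplus N^\perp$ extends to $H^2(X,\IZ)$ \cite[\S1.5]{Nikulin}. The extension commutes with $\sigma^*$, and it is a Hodge isometry because $H^{2,0}(X)\subset N^\perp\otimes\IC$. It sends $\iota\varphi(H)$ to $\iota\varphi w(H)$, and both classes are ample by Lemma~\ref{lem:k3}(2). By the global Torelli theorem \cite[Chapter~VIII]{BHPV}, it is induced by a unique automorphism of $X$, which commutes with $\sigma$.

This automorphism permutes the fixed points of $\sigma$, so it lifts to $\widetilde X$ and descends to some $g\in\Aut(S)$. Since $g$ permutes the $C_i$, it preserves $\varphi(L)$, where it acts by $w$. It also fixes $K_S$. Hence $g^*\varphi=\varphi w$, and $w^{-1}\cdot p=p$ by Lemma~\ref{lem:rigid}. This proves~(1).
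\end{proof}

\begin{remark}
In terms of the branch quartic of $Y$, condition (3) says that $o_0,o_1,o_2$ lie over three points of the quartic, and that the tangent line at each of them passes through the next one. The second projection of $p$ is obtained from the first by the quadratic transformation based at the $o_i$.
\end{remark}

\section{Equations and examples}
\label{s:examples}

It remains to see that unnodal sets as in Theorem~\ref{th:class} exist. We begin with equations. Consider a matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}A_0&A_1&A_2\\B_0&B_1&B_2\end{pmatrix},\qquad A_i=x_i(a_ix_i+b_ix_{i+1}),\quad B_i=c_ix_i+d_ix_{i+1}.
\end{equation}
The minor $A_{i+1}B_{i+2}-A_{i+2}B_{i+1}$ has degree at most one in $x_i$ and has no term in $x_{i+1}^3$. So it defines a cubic which is singular at $o_i$ and passes through $o_{i+1}$.

\begin{proposition}\label{prop:eq}\text{}
\begin{enumerate}
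\item The cubics of any triangular marking are the minors of a matrix~\eqref{eq:matrix}.
\item Let $a_i=d_i=1$ and let $(b,c)\in\IC^6$ be general. Then the matrix has rank at most one at exactly seven points $q_1,\ldots,q_7$ of $\IT$, and these define a triangular marking. A general set of seven points of $\IP^2$ is projectively equivalent to one of these sets.
\end{enumerate}
\end{proposition}

\begin{proof}
1. We work on $\Sigma$, the blow-up of the three $o_i$, and put $K:=K_\Sigma$. By Lemma~\ref{lem:tri}, the reduced scheme $Z$ of the seven points is the complete intersection of two curves of classes $-K+r_0$ and $-K+r_1$. For $M\in\{H_1,H_2\}$, the Koszul sequence reads:
$$
0\to\cO(M+K+r_2)\to\cO(M-r_0)\oplus\cO(M-r_1)\to\cI_Z(M-K)\to0.
$$
The sections of $H_1-r_i$ are the forms $B_i$, and those of $H_2-r_i$ are the forms $A_i$. So $h^0(M-r_i)=2$. The classes $M+K+r_2$ and $-M-r_2$ have negative anticanonical degree, so Riemann--Roch gives $h^1(M+K+r_2)=1$. Hence $h^0(\cI_Z(M-K))\leq5$, and the map
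$$
(F_0,F_1,F_2)\colon\bigoplus_iH^0(M-r_i)\longrightarrow H^0(\cI_Z(M-K))
$$
has a kernel. We get non-zero triples $A$, $B$ as in~\eqref{eq:matrix} with $\sum A_iF_i=\sum B_iF_i=0$.

The $F_i$ are distinct irreducible cubics, so all the $B_i$ are non-zero. No non-zero linear form lies in the three spaces $\langle x_i,x_{i+1}\rangle$, so the $B_i$ have no common factor. If $A=\rho B$ for a rational function $\rho$, then $\rho$ would be a non-zero linear form lying in these three spaces. So the matrix has generic rank two. Its minors are then proportional to the $F_i$, and the factor is constant because the $F_i$ are coprime cubics.

2. For $b=c=0$, the minors $x_{i+1}^2x_i-x_{i+2}^3$ are irreducible. Their common zeros in $\IT$ form the kernel of the isogeny
$$
\psi\colon\IT\longrightarrow\IT,\qquad x\longmapsto(x_0^2/x_1:x_1^2/x_2:x_2^2/x_0).
$$
This kernel is the cyclic group $\mu$ of the seven points $(\zeta:\zeta^2:\zeta^4)$ with $\zeta^7=1$. For small $(b,c)$, the implicit function theorem gives seven nearby solutions of $A_0/B_0=A_1/B_1=A_2/B_2$, and the minors remain irreducible. So the marking is triangular, and B\'ezout's theorem leaves no room for another common zero in $\IT$. These conditions are constructible, so they hold for general $(b,c)$.

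Let $\kt=\IC^3/\IC(1,1,1)$ be the Lie algebra of $\IT$, and $u_0,u_1,u_2$ the images of the standard basis. We have $d\psi(u_i)=2u_i-u_{i-1}$. A first order motion of the seven points is a function $\delta\colon\mu\to\kt$. The six functions $x_k/x_i$, $k\neq i$, restrict to the six non-trivial characters of $\mu$.

The Lie algebra of $\PGL_3$ produces the constant functions and the functions $(x_k/x_i)u_i$. The parameter $b_i$ produces the motion with $d\psi(\delta)=-(x_{i+1}/x_i)u_i$, and $c_i$ the motion with $d\psi(\delta)=(x_i/x_{i+1})u_i$. Neither $d\psi(u_i)$ nor $d\psi(u_{i+1})$ is proportional to $u_i$. So, for each character of $\mu$, we obtain two independent vectors of $\kt$, and these fourteen motions span all the functions $\mu\to\kt$. Hence $(b,c)$ are local coordinates on the moduli space of seven points of the plane.
\end{proof}

\begin{theorem}\label{th:exist}
Let $(b,c)\in\IC^6$ be general, and let $q_1,\ldots,q_7$ be the points of $\IT$ at which
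$$
\rank\begin{pmatrix}x_0(x_0+b_0x_1)&x_1(x_1+b_1x_2)&x_2(x_2+b_2x_0)\\c_0x_0+x_1&c_1x_1+x_2&c_2x_2+x_0\end{pmatrix}\leq1.
$$
Then the points $(q_j,q_j^{-1})$ form a Cremona special set in $\IP^2\times\IP^2$ with stabilizer exactly $\Gamma$. Its orbit is a principal homogeneous space under $\Omega_7(3)$. Every general set of seven points of the plane is the first projection of such a set.
\end{theorem}

Here ``general'' means ``in a dense Zariski open subset''. In particular there are examples over number fields.

\begin{proof}
Let $\cA$ be the variety of pairs formed by a general parameter $(b,c)$ and an ordering of the seven points. By Proposition~\ref{prop:eq}, we may assume that $\cA$ is finite \'etale over an open subset of $\IC^6$, and that it maps with finite fibers to the moduli space of seven points of the plane. It carries a family of surfaces $S$ with triangular markings. A surface has only countably many markings, so each $S$ occurs at most countably many times.

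\smallskip
\emph{Periods.} Over a small ball in $\cA$, identify the cohomology lattices of the K3 surfaces $X$, together with the action of $\sigma^*$. The lattice $N^\perp$ has rank $14$, so the line $H^{2,0}(X)$ lies in a fixed eigenspace $P\subset N^\perp\otimes\IC$ of $\sigma^*$, of dimension $7$. If two points of the ball have the same period, the identification of their lattices is a Hodge isometry which commutes with $\sigma^*$ and preserves the ample class $\iota\varphi(H)$. By the Torelli theorem, the two surfaces $S$ are isomorphic. So the period map to $\IP(P)\cong\IP^6$ has countable fibers, and its image lies in no proper linear subspace.

Each non-zero vector of $N^\perp$ defines a hyperplane of $P$. Each isometry of $N^\perp$ which commutes with $\sigma^*$ and is not scalar on $P$ has proper eigenspaces in $P$. By Baire's theorem, the points whose period avoids these countably many subspaces form a dense subset $\cA_0\subset\cA$.

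\smallskip
\emph{Points of $\cA_0$.} At such a point we have $\Pic(X)=N$. So $p=p(\varphi)$ is unnodal by Lemma~\ref{lem:k3}(3), and it is fixed by $\Gamma$ by Theorem~\ref{th:class}.

Conversely, let $w\in W$ fix $p$. By Lemmas~\ref{lem:tri} and~\ref{lem:rigid}, there is $g\in\Aut(S)$ with $g^*\varphi=\varphi w$. It acts on the line bundle $-K_S$ and preserves the equation of $C$ up to a scalar. So it lifts to an automorphism $\tilde g$ of $X$ commuting with $\sigma$. The period is an eigenvector of $\tilde g^*$, so $\tilde g^*$ is scalar on $P$. Thus $\tilde g^*$ acts on the $\IZ[\sigma^*]$-module $N^\perp$ by a unit of the ring of Eisenstein integers, that is by $\pm(\sigma^*)^k$. Now $\sigma^*$ is trivial on $N^*/N$, which is identified with the discriminant group of $N^\perp$. Hence $\tilde g^*$ acts on $N^*/N$ by $\pm1$, and $w\in\Gamma$.

\smallskip
\emph{General points.} Choose words $m_1,\ldots,m_n$ in the simple reflections which represent the cosets of $\Gamma$, with $m_1$ empty. Let $\cA_1\subset\cA$ be the set of points at which $p$ lies in $\cP$, and stays in $\cP$ at each step of the words $m_a$ and $sm_a$, for all $a$ and all simple reflections $s$. It is Zariski open and contains $\cA_0$.

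If $sm_a\Gamma=m_{a'}\Gamma$, the identity $sm_a\cdot p=m_{a'}\cdot p$ holds on $\cA_0$, hence on $\cA_1$. So, at any point of $\cA_1$, the finite subset $\{m_1\cdot p,\ldots,m_n\cdot p\}$ of $\cP$ is stable under the simple reflections. Therefore $p$ is unnodal, and it is fixed by $\Gamma$ by Theorem~\ref{th:class}. For $a\neq1$, the closed condition $m_a\cdot p=p$ fails on $\cA_0$. So the stabilizer is $\Gamma$ on a dense Zariski open subset of $\cA$. The last two assertions follow from Lemma~\ref{lem:group} and Proposition~\ref{prop:eq}.
\end{proof}

\begin{remark}
The level two subgroup of $W$, that is the kernel of the action on $L/2L$, is normal. For a root $\beta\in\sE_6$ it contains $t_{2\beta}$, which is not in $\Gamma$. So it maps onto the simple group $W/\Gamma$, and acts transitively on the orbits of Theorem~\ref{th:exist}. The image $\{\pm1\}\times\Omega_7(3)$ of $W$ in $\Orth(V)$ is the group which appears as $Y_{322}$ in~\cite{CNS}.
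\end{remark}

\section{Surfaces with an anti-pluricanonical curve}
\label{s:anti}

Coble's plane sets are explained by a curve in $|-2K_S|$, and those of Theorem~\ref{th:exist} by a curve in $|-3K_S|$. Higher multiples of $-K_S$ give nothing new.

\begin{proposition}\label{prop:anti}
Let $\varphi$ be a marking of $S$. Assume that, for every $w$ in a subgroup of finite index of $W$, there is $g\in\Aut(S)$ with $g^*\varphi=\varphi w$. If $|-mK_S|\neq\emptyset$ for some $m\geq1$, then either $|-2K_S|\neq\emptyset$, or $\varphi$ is triangular after renumbering the $o_i$.
\end{proposition}

\begin{proof}
Let $w\in W$ and let $\beta\in\sE_6$ be a root. For $n$ sufficiently divisible, the class $\varphi(wt_{n\beta}w^{-1}H)$ is nef. After division by $n^2$, it tends to a positive multiple of $\varphi(wf)$. So all the classes $\varphi(wf)$ are nef. They are orthogonal to $K_S$ and span $\varphi(L)\otimes\IQ$. Hence each component of a divisor $D\in|-mK_S|$ is orthogonal to $\varphi(L)$, and has class $-aK_S+r$ with $a\in\IZ$ and $r\in R$.

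Such a component is not one of the $E_j$, so its intersection number $6a$ with $\varphi(H)$ is positive. Adjunction gives $a-a^2+r^2\geq-2$. So its class is $-K_S$, $-2K_S$, or $-K_S+r$ with $r$ a root of $R$.

Suppose that $|-2K_S|=\emptyset$. Then only the third case occurs, and no two of the roots which occur are opposite. Since $D\sim-mK_S$, these roots satisfy a linear relation with positive coefficients. In a root system of type $A_2$, they must be $r_0,r_1,r_2$ or $-r_0,-r_1,-r_2$. Exchanging two of the $o_i$ reduces the second case to the first. The images of the three components in the plane are then the required cubics.
\end{proof}

Beyond this, the classification problem remains open. In particular, we do not know the answer to the following.

\begin{question}
Is every Cremona special set of seven points in $\IP^2\times\IP^2$ fixed either by $\Gamma$ or by the level two subgroup of $W$?
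\end{question}

The difficulty is to produce a curve from a finite orbit. In Theorem~\ref{th:class} the curves come from the fixed loci of two involutions. An arbitrary subgroup of finite index in $W$ may be torsion-free, and for such a subgroup we have no substitute for this step.

\end{document}
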